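\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial savings from long blocks\\ in broadcasting with side information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender broadcasts a function of $n$ data blocks to receivers, each of which knows some blocks and wants another. Let $\beta_1$ be the optimal length of a code for one-bit blocks, linear or not, and let $\beta$ be the optimal cost per bit for long blocks. Alon, Hassidim, Lubetzky, Stav and Weinstein showed that $\beta_1/\beta$ can be of order $\log n$.

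We show that this ratio can be polynomial: there are explicit networks with $\beta=n^{1/3+o(1)}$ and $\beta_1=n^{2/3+o(1)}$. We also show that for every $\epsilon>0$ there are networks with $\beta\le 2+\epsilon$ and $\beta_1\ge\exp((\log n)^{1/2-o(1)})$, whereas $\beta\le2$ forces $\beta_1=O(\log n)$. The exponent $1/2$ is optimal among networks with a fractional hyperclique cover of bounded weight. Both lower bounds persist, per copy, when arbitrarily many independent copies of the network are encoded together.

The proofs combine an agreement lemma for dense subsets of the discrete cube with entropy inequalities, a convexity argument for lattice lines, and random walks on a discrete torus.
\end{abstract}

\section{Introduction}

We study the following broadcast problem, introduced in \cite{AHLSW} as an extension of the Index Coding problem of Birk and Kol \cite{BK}. A \emph{network} is a directed hypergraph $H=(V,E)$ with $n$ vertices and $m$ edges. The sender holds a block $x_i\in\{0,1\}^t$ for each $i\in V$. An edge $(i,J)$, with $J\subseteq V\setminus\{i\}$, represents a receiver who knows the blocks indexed by $J$ and wants $x_i$. The least length of a binary broadcast from which all receivers can always decode is $\beta_t(H)$. Writing $t\cdot H$ for the disjoint union of $t$ copies of $H$, put
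\[
\beta(H)=\lim_{t\to\infty}\frac{\beta_t(H)}{t},\qquad
\beta^*(H)=\lim_{t\to\infty}\frac{\beta_1(t\cdot H)}{t}.
\]
Both limits are infima, by subadditivity, and $\beta\le\beta^*\le\beta_1$.

Two words $x,y\in\{0,1\}^V$ are \emph{confusable} if some edge $(i,J)$ has $x_J=y_J$ and $x_i\ne y_i$. If $\gamma$ is the largest size of a set of words no two of which are confusable, then by \cite[Theorem 1.1]{AHLSW},
\begin{equation}\label{eq:star}
\beta^*(H)=n-\log_2\gamma .
\end{equation}

The main separation of \cite{AHLSW} (Theorem 1.4 there) is a family with $\beta=2$ and $\beta^*=\beta_1=\log_2(n+1)$. As far as we know, this has remained the largest known order of $\beta^*/\beta$ and of $\beta_1/\beta$. Its source is the Hamming bound: a code that corrects two erasures needs an alphabet of size about $n$. This accounts for only $\log n$ bits, and one may ask whether short blocks can cost much more.

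\subsection{Our Results}

Our main result replaces the logarithmic gap by a polynomial one.

\begin{theorem}\label{thm:poly}
For every large $n$ there is an explicit network $H$ on $n$ blocks with
\[
\beta(H)=n^{1/3+o(1)},\qquad \beta^*(H)=n^{2/3+o(1)},\qquad \beta_1(H)=n^{2/3+o(1)}.
\]
\end{theorem}

In these networks, blocks of one bit cost essentially as much to broadcast as blocks of $n^{1/3}$ bits (Remark \ref{rem:length}).

Next we consider small $\beta$. The characterization of rate two by Blasiak, Kleinberg and Lubetzky \cite{BKL1} (see also \cite{MCJ}) shows that if $\beta\le2$, then two symbols from a field of size $O(n)$ suffice. Thus $\beta_1=O(\log n)$ in this case, and the example of \cite{AHLSW} has the right order. The behavior changes as soon as $\beta$ may exceed $2$.

\begin{theorem}\label{thm:bounded}
For every $\epsilon>0$ there is $c>0$ with the following property. If $k\ge2+\epsilon$ is real and $n=k^u$ is an integer with $u\ge1/c$, then there is a network $H$ on $n$ blocks with
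\[
\beta(H)\le k,\qquad \beta^*(H)\ge k^{\,c\sqrt{u/\log u}} .
\]
In particular, for every large $n$ there is a network on $n$ blocks with
\[
\beta(H)\le2+\epsilon,\qquad
\beta^*(H)\ge\exp\Big(\Omega_\epsilon\big(\sqrt{\log n/\log\log n}\,\big)\Big).
\]
\end{theorem}

Taking $u$ to be a large constant shows that $\beta^*$ can exceed any fixed power of $\beta$ while being polynomial in $n$.

Our codes for long blocks are all of one simple type. Say that $Y\subseteq V$ \emph{serves} the receiver $(i,J)$ if $i\in Y\subseteq J\cup\{i\}$. Such a receiver can decode from the sum of the blocks in $Y$. Let $\psi(H)$ be the least $k$ for which some random set $Y$ serves each receiver with probability at least $1/k$. This is the weak fractional hyperclique-cover number of \cite{BKL1}, with the convention that receivers wanting the same block may share a hyperclique. The upper bounds on $\beta$ in both theorems hold for $\psi$ as well. In the other direction we prove the following.

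\begin{theorem}\label{thm:upper}
For every network $H$ on $n\ge2$ blocks and every integer $h\ge1$,
\[
\beta_1(H)=O\big(\psi(H)^h\,n^{1/h}\log^2n\big),
\]
with an absolute implied constant. In particular, if $\psi(H)\le k$ and $n=k^u$, where $k\ge2$ and $u\ge1$, then $\beta_1(H)\le k^{O(\sqrt u)}$.
\end{theorem}

So among networks with $\psi\le k$, Theorem \ref{thm:bounded} gives the largest possible value of $\log\beta^*$ up to a factor $O_\epsilon(\sqrt{\log u})$. For fixed $k>2$, the maxima of $\beta^*$ and of $\beta_1$ over these networks are both $\exp((\log n)^{1/2+o(1)})$.

All our bounds are in terms of the number of blocks. The networks have superpolynomially many receivers, and the proofs need this. We do not determine the largest possible ratio $\beta_1/\beta$; see Section \ref{sec:conclusion}.

\subsection{Related Work}

Bar-Yossef, Birk, Jayram and Kol \cite{BBJK} characterized optimal linear index codes for one-bit blocks. Lubetzky and Stav \cite{LS} showed that non-linear codes can be polynomially shorter, so a lower bound for linear codes does not bound $\beta_1$. A polynomial gap between linear and non-linear rates for long blocks was obtained in \cite{BKL2}. For networks given by graphs, \cite{BKL1} gives examples with $\beta^*-\beta=\Theta(n)$ and examples with $\beta_1/\beta=3/2-o(1)$.

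Our use of submodularity follows the entropy linear programs of \cite{BKL1,BKL2}. The constraints of those programs hold for every block length, so by themselves they cannot separate $\beta^*$ from $\beta$. We add an inequality (Lemma \ref{lem:key}) that depends on the blocks being short. It rests on an agreement lemma, proved with Shearer's inequality \cite{CFGS} in the spirit of Marton's entropy proof of concentration of measure \cite{Marton}.

Several other ingredients are borrowed. Reed--Solomon codes were already used in this setting in \cite{BK}. The convexity argument in Section \ref{sec:poly} descends from Behrend's construction \cite{Behrend} and its use for induced matchings \cite{RS,AMS}, and the matrices there form a Delsarte--Gabidulin code \cite{Delsarte,Gabidulin}. The sets in Section \ref{sec:bounded} come from Gaussian threshold rounding, as in \cite{KMS}. The proof of Theorem \ref{thm:upper} uses the fingerprint idea of Kleitman and Winston \cite{KW}.

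\section{Codes for threshold networks}\label{sec:threshold}

Both constructions have the following form.

\begin{definition}[\textbf{Threshold network}]
Let $\cF=(\Omega_i)_{i\in V}$ be a family of $T$-element subsets of a finite set $\Omega$, and let $1\le\tau<T$ be an integer. The network $H(\cF,\tau)$ has a receiver $R_{i,S}$ for every $i\in V$ and every $S\subseteq\Omega_i$ of size $\tau$. This receiver wants $x_i$, and knows exactly the blocks $x_j$ with $j\ne i$ and $\Omega_j\cap S\ne\emptyset$.
\end{definition}

\begin{claim}\label{clm:code}
The network $H=H(\cF,\tau)$ satisfies $\beta(H)\le|\Omega|/\tau$, $\psi(H)\le|\Omega|/\tau$ and $\beta_1(H)\le|\Omega|$.
\end{claim}

\begin{proof}
The set $Y_\omega=\{j:\omega\in\Omega_j\}$ serves $R_{i,S}$ whenever $\omega\in S$. Choosing $\omega$ uniformly gives the bound on $\psi$, and sending the parities of all the sets $Y_\omega$ gives the bound on $\beta_1$.

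For $\beta$, let $a=\lceil\log_2|\Omega|\rceil$ and identify $\Omega$ with a subset of $GF(2^a)$. View a block of $a\tau$ bits as a polynomial $f_j$ of degree less than $\tau$ over this field, and send $\sum_{j\in Y_\omega}f_j(\omega)$ for every $\omega\in\Omega$. The receiver $R_{i,S}$ learns the values of $f_i$ on $S$ and interpolates. Hence $\beta_{a\tau}(H)\le a|\Omega|$.
\end{proof}

We turn to lower bounds. Fix a set $\cX\subseteq\{0,1\}^V$ of $\gamma$ words, no two of them confusable, and let $X$ be uniform on $\cX$. With $\Ent$ denoting entropy in bits, define for $S,R\subseteq V$
\[
\rho(S)=|S|-\Ent(X_S\mid X_{V\setminus S}),\qquad \rho(S\mid R)=\rho(S\cup R)-\rho(R).
\]
We write $\rho(i\mid R)$ for $\rho(\{i\}\mid R)$. By the chain rule,
\begin{equation}\label{eq:cond}
\rho(S\mid R)=|S\setminus R|-\Ent\big(X_{S\setminus R}\mid X_{V\setminus(S\cup R)}\big)\ge0 .
\end{equation}
Thus $\rho$ is monotone. It is submodular because $\rho(S)=|S|-\Ent(X)+\Ent(X_{V\setminus S})$. Also $\rho(\emptyset)=0$, and $\rho(V)=\beta^*$ by \eqref{eq:star}. It follows that $\rho(S\mid R)$ increases with $S$, decreases with $R$, and satisfies
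\begin{align}
\sum_{a=1}^{b}\rho(S_a\mid S_1\cup\dots\cup S_{a-1})&\le\beta^* &&\text{for all }S_1,\dots,S_b\subseteq V,\label{eq:chain}\\
\rho(i\mid R)&\le\rho(i\mid S)+\sum_{j\in S}\rho(j\mid R) &&\text{for all }i,S,R.\label{eq:triangle}
\end{align}

For integers $1\le\tau<T$ and $\ell\ge1$, put
\begin{equation}\label{eq:sigma}
\sigma=\sigma(T,\tau,\ell)=\frac{T}{2\ell}\Big(1-\frac\tau T\Big)^{4\ell+1}.
\end{equation}

\begin{lemma}[\textbf{Agreement lemma}]\label{lem:agree}
Let $C_1,\dots,C_T$ be subsets of a finite set $D$, with each element of $D$ in at most $\ell$ of them. Suppose that the product of the densities of $P_0,P_1\subseteq\{0,1\}^D$ is at least $e^{-\sigma}$. Then some word of $P_0$ and some word of $P_1$ agree on at least $\tau$ of the sets $C_\omega$.
\end{lemma}

\begin{proof}
For $j=0,\dots,\tau$ we find $j$ distinct indices $\omega$, and a subcube $Q_j$ obtained by fixing the coordinates in the corresponding sets $C_\omega$. We require that the product of the densities of $P_0$ and $P_1$ within $Q_j$ be $e^{-\Phi_j}$, where
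\begin{equation}\label{eq:Phi}
\Phi_j\le\sigma\Big(\frac{T}{T-j}\Big)^{4\ell}.
\end{equation}
Both sets then meet $Q_\tau$, which proves the lemma. We start with $Q_0=\{0,1\}^D$.

Suppose that $Q_j$ is given and $j<\tau$. By \eqref{eq:sigma} and \eqref{eq:Phi}, $\Phi_j\le(T-\tau)/(2\ell)$. For an unused index $\omega$ and $b\in\{0,1\}$, restrict a uniform word of $P_b\cap Q_j$ to the free coordinates of $C_\omega$. Let $f_{b,\omega}$ be the density of this restriction with respect to the uniform measure. Expectations and norms below refer to the uniform measure. The quantity $K_{b,\omega}=\E[f_{b,\omega}\ln f_{b,\omega}]$ is the amount, in nats, by which the entropy of the restriction falls short of its maximum.

Add singletons to the unused sets until every free coordinate is covered exactly $\ell$ times, and apply Shearer's inequality. Since the singletons have nonnegative entropy deficits, we get
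\[
\sum_{\omega\text{ unused}}(K_{0,\omega}+K_{1,\omega})\le\ell\,\Phi_j .
\]
Choose an unused $\omega$ with
\[
K:=K_{0,\omega}+K_{1,\omega}\le\frac{\ell\,\Phi_j}{T-j}\le\frac12,
\]
and drop it from the notation. Jensen's inequality, for the probability measure with density $f_b$, gives $\E\sqrt{f_b}\ge e^{-K_b/2}$. Hence $\|\sqrt{f_b}-1\|_2^2=2-2\,\E\sqrt{f_b}\le K_b$, and
\[
\E\sqrt{f_0f_1}=1-\tfrac12\big\|\sqrt{f_0}-\sqrt{f_1}\big\|_2^2\ge1-K\ge e^{-2K}.
\]
So some assignment $v$ to the free coordinates of $C_\omega$ has $f_0(v)f_1(v)\ge e^{-4K}$. Obtain $Q_{j+1}$ by fixing these coordinates to $v$. This multiplies the density of $P_b$ by $f_b(v)$, and therefore
\[
\Phi_{j+1}\le\Phi_j\Big(1+\frac{4\ell}{T-j}\Big)\le\Phi_j\Big(\frac{T-j}{T-j-1}\Big)^{4\ell}.
\]
This gives \eqref{eq:Phi} for $j+1$.
\end{proof}

In a threshold network, let $N_i=\{j:\Omega_j\cap\Omega_i=\emptyset\}$. No receiver wanting $x_i$ knows a block of $N_i$. The next lemma says that blocks whose sets meet $\Omega_i$ in few points behave almost as if they were in $N_i$, unless together they carry much information.

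\begin{lemma}\label{lem:key}
In the network $H(\cF,\tau)$, let $i\in V$ and $D\subseteq V\setminus\{i\}$, and suppose that $|\Omega_j\cap\Omega_i|\le\ell$ for all $j\in D$. Then
\[
\rho(i\mid D)\ge\frac12-\frac{10}{\sigma}\,\rho(D\mid N_i).
\]
\end{lemma}

\begin{proof}
Put $D'=D\setminus N_i$ and $J=V\setminus(N_i\cup D\cup\{i\})$. For $w\in\{0,1\}^J$ and $b\in\{0,1\}$, let $\alpha_b(w)$ be the density in $\{0,1\}^{D'}$ of
\[
P_b(w)=\{x_{D'}:\ x\in\cX,\ x_J=w,\ x_i=b\}.
\]
For $\omega\in\Omega_i$ let $C_\omega=\{j\in D':\omega\in\Omega_j\}$. Each element of $D'$ lies in at most $\ell$ of these $T$ sets.

Suppose that $\alpha_0(w)\alpha_1(w)\ge e^{-\sigma}$ for some $w$. By Lemma \ref{lem:agree}, there are $x,y\in\cX$ and a set $S\subseteq\Omega_i$ of size $\tau$ such that $x_i\ne y_i$, while $x$ and $y$ agree on $J\cup\bigcup_{\omega\in S}C_\omega$. This union contains every block known to $R_{i,S}$. So $x$ and $y$ are confusable, a contradiction.

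Thus for each $w$ there is a bit $b(w)$ with $\alpha_{b(w)}(w)\le2^{-\sigma/2}$. Let $p=\Pr[X_i=b(X_J)]$. Entropy is at most the logarithm of the support size, so \eqref{eq:cond} gives
\[
\rho(D\mid N_i)=|D'|-\Ent(X_{D'}\mid X_J,X_i)\ge\E\log_2\frac1{\alpha_{X_i}(X_J)}\ge\frac{p\sigma}2 .
\]
If $p\ge1/10$, the right-hand side in the lemma is nonpositive and we are done. Otherwise $1-b(X_J)$ predicts $X_i$ with error below $1/10$. Then $\Ent(X_i\mid X_J)<1/2$, and
\[
\rho(i\mid D)\ge\rho(i\mid D\cup N_i)=1-\Ent(X_i\mid X_J)>\tfrac12 .\qedhere
\]
\end{proof}

\section{The possible gaps between $\beta$ and $\beta^*$}

Adding blocks that nobody wants or knows changes none of $\beta,\beta^*,\beta_1,\psi$. It therefore suffices to construct networks with at most $n$ blocks.

\subsection{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

The blocks will be about $q^3$ ``lines'', each having $q$ points, in a ground set of size about $q^2$. They are grouped into ``planes'' of $q^2$ nearly disjoint lines. We use convexity to bound the error term of Lemma \ref{lem:key}, and conclude that a single plane already costs about $q^2$ bits.

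For an integer $\kappa\ge2$, put
\[
d=\kappa^2,\qquad M=2^\kappa,\qquad B=\{0,\dots,M-1\}^d,\qquad q=|B|=2^{\kappa^3},\qquad \ell=M^\kappa=2^{\kappa^2}.
\]

\begin{claim}\label{clm:matrices}
There is an explicit family $\cA$ of $q$ matrices in $\{0,1\}^{d\times d}$ such that, for distinct $A,A'\in\cA$ and any $w\in\Z^d$, the equation $(A-A')x=w$ has at most $\ell$ solutions $x\in B$.
\end{claim}

\begin{proof}
Take the matrices, in a fixed basis, of the $2^{\kappa d}=q$ maps $z\mapsto\sum_{j<\kappa}a_jz^{2^j}$ on $GF(2^d)$. These maps are linear over $GF(2)$. The difference of two of them is a nonzero polynomial of degree at most $2^{\kappa-1}$, so its kernel has dimension less than $\kappa$. Thus $A-A'$ has rank greater than $d-\kappa$ modulo $2$, and hence also over the rationals. A solution $x$ is therefore determined by its values on a fixed set of fewer than $\kappa$ coordinates.
\end{proof}

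For $p=(\xi,\zeta)\in B^2$, $A\in\cA$ and $v\in B$, define a plane and a line in it by
\begin{align*}
\Pi_p&=\big\{(x,y,\ip\xi x+\ip\zeta y):\ x,y\in\Z^d\big\},\\
\Lambda(p,A,v)&=\{(x,y,z)\in\Pi_p:\ x\in B,\ y=Ax+v\}.
\end{align*}
Let $\cF=(\Omega_i)_{i\in V}$ list the \emph{distinct} sets $\Lambda(p,A,v)$, and let $\Omega$ be their union. We identify a vertex with its line. Each line has $T=q$ points. Our network is $H=H(\cF,\tau)$ with $\tau=q/(8\ell)$.

On the line $\Lambda(p,A,v)$ the last coordinate is
\begin{equation}\label{eq:height}
z=\ip\eta x+\ip\zeta v,\qquad\text{where }\eta=\xi+A^{\mathsf T}\zeta .
\end{equation}
So the line is determined by $A$, $v$, $\eta$ and $\ip\zeta v$. The entries of $\eta$ and of $Ax+v$ lie in $[0,(d+1)M)$. Moreover $0\le\ip\zeta v<dM^2$ and $0\le z<d(d+2)M^2$. Hence
\begin{equation}\label{eq:sizes}
|V|\le d(d+1)^dM^2q^3,\qquad |\Omega|\le d(d+2)(d+1)^dM^2q^2 .
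\end{equation}

Let $D_p=\{\Lambda(p,A,v):A\in\cA,\ v\in B\}$. Two of these lines with the same $A$ and different $v$ are disjoint. Two with different matrices share at most $\ell<q$ points, by Claim \ref{clm:matrices}. In particular $|D_p|=q^2$.

\begin{claim}\label{clm:convex}
We have $\displaystyle\sum_{p\in B^2}\ \sum_{i\in D_p}\rho(D_p\mid N_i)\le(3d+3)^dq^3\beta^*(H)$.
\end{claim}

\begin{proof}
The terms of the sum correspond to the triples $(p,A,v)$. Define the \emph{type} of a triple to be $(A,\eta,\zeta-2v)$, with $\eta$ as in \eqref{eq:height}. The entries of $\zeta-2v$ lie in $(-2M,M)$, so there are at most $q\cdot(d+1)^dq\cdot3^dq$ types. It suffices to show that each type contributes at most $\beta^*(H)$.

Within a type, $v$ determines $\zeta$ and then $\xi$. So the triples of that type have distinct vectors $v$. List them in nondecreasing order of the Euclidean norm $\|v\|$. Suppose that $(p',A,v')$ precedes $(p,A,v)$, where $p'=(\xi',\zeta')$. Above the point $(x,Ax+v)$, the plane $\Pi_p$ has last coordinate $\ip\eta x+\ip\zeta v$, and $\Pi_{p'}$ has last coordinate $\ip\eta x+\ip{\zeta'}v$. The difference is
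\[
\ip{\zeta-\zeta'}v=2\ip{v-v'}v=\|v\|^2-\|v'\|^2+\|v-v'\|^2>0 .
\]
Thus the line $i=\Lambda(p,A,v)$ is disjoint from $\Pi_{p'}$, and so $D_{p'}\subseteq N_i$. Consequently $\rho(D_p\mid N_i)$ is at most $\rho(D_p\mid\bigcup D_{p'})$, the union being over all earlier triples of the type. Now apply \eqref{eq:chain}.
\end{proof}

\begin{claim}\label{clm:lower}
We have $\displaystyle\beta^*(H)\ge\frac{q^2}{2+120\,\ell\,(3d+3)^d}$.
\end{claim}

\begin{proof}
By \eqref{eq:sigma} and Bernoulli's inequality,
\[
\sigma\ge\frac q{2\ell}\Big(1-\frac{4\ell+1}{8\ell}\Big)\ge\frac q{6\ell}.
\]
For each $p$, apply \eqref{eq:chain} to the elements of $D_p$, and then Lemma \ref{lem:key} with $D=D_p\setminus\{i\}$. This gives
\[
\beta^*\ge\sum_{i\in D_p}\rho(i\mid D_p\setminus\{i\})\ge\frac{q^2}2-\frac{60\ell}q\sum_{i\in D_p}\rho(D_p\mid N_i).
\]
Averaging over the $q^2$ choices of $p$ and using Claim \ref{clm:convex}, we obtain
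$\beta^*\ge q^2/2-60\ell(3d+3)^d\beta^*$.
\end{proof}

The factors $\ell$, $M$ and $(3d+3)^d$ are all $2^{O(\kappa^2\log\kappa)}=q^{o(1)}$. By Claims \ref{clm:code} and \ref{clm:lower} and by \eqref{eq:sizes},
\[
q^{2-o(1)}\le\beta^*\le\beta_1\le q^{2+o(1)},\qquad \beta,\psi\le\frac{8\ell|\Omega|}q\le q^{1+o(1)} .
\]
For fixed $p$ and $A$, the $q$ lines $\Lambda(p,A,v)$ are pairwise disjoint. No receiver wanting one of these blocks knows another, so the broadcast and the remaining blocks must determine all $q$ of them. Hence $\beta\ge q$.

Finally, given $n$, take the largest $\kappa$ for which the bound on $|V|$ in \eqref{eq:sizes} is at most $n$. Then $\log_2n=3\kappa^3+O(\kappa^2\log\kappa)$, so $q=n^{1/3+o(1)}$. This proves Theorem \ref{thm:poly}. \qed

\begin{remark}\label{rem:length}
The code in Claim \ref{clm:code} handles blocks of $n^{1/3+o(1)}$ bits with a broadcast of $n^{2/3+o(1)}$ bits. Since $\beta_t$ is nondecreasing and subadditive in $t$, we have $\beta_t(H)=n^{2/3+o(1)}$ for all $1\le t\le n^{1/3}$.
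\end{remark}

\subsection{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

Here the blocks are the points of a discrete torus, and nearly antipodal points get nearly disjoint sets. We begin with a general consequence of submodularity.

\begin{lemma}\label{lem:halve}
Suppose that the vertex set $V$ of a network is a finite Abelian group, and let $B\subseteq V$. For $z\in V$ put $F(z)=\E_x\,\rho(x+z\mid x+B)$, where $x$ is uniform in $V$. If $w,w'$ are independent and identically distributed elements of $V$, then
\[
\E F(2w)\le2\sqrt{\beta^*\cdot\E F(w+w')} .
\]
\end{lemma}

\begin{proof}
Let $\Delta=\E F(w+w')\le\beta^*$. Let $x$ be uniform, and let $w_0,\dots,w_N$ be independent copies of $w$, independent of $x$. Put $y_a=x+w_0+w_a$ for $0\le a\le N$. The point $x+w_0$ is uniform and independent of $(w_0,\dots,w_N)$, so the sequence $y_0,\dots,y_N$ is exchangeable. By \eqref{eq:chain},
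\[
\E\,\rho(y_0\mid\{y_1,\dots,y_N\})\le\frac{\beta^*}{N+1}.
\]
Now \eqref{eq:triangle} gives
\[
\E F(2w)=\E\,\rho(y_0\mid x+B)\le\frac{\beta^*}{N+1}+\sum_{a=1}^N\E\,\rho(y_a\mid x+B)=\frac{\beta^*}{N+1}+N\Delta .
\]
Take $N=\lfloor\sqrt{\beta^*/\Delta}\rfloor$, or let $N\to\infty$ if $\Delta=0$.
\end{proof}

For the rest of this subsection, implied constants depend only on $\epsilon$. Let $G(\theta)$ be the probability that a standard Gaussian exceeds $\theta$. Fix $\delta\in(0,1/4)$ with $(1-\delta)^{-3}/G(\delta)\le2+\epsilon$. Given $k\ge2+\epsilon$, choose $\theta\ge\delta$ so that
\[
G(\theta)=\frac{1}{(1-\delta)^3k}.
\]
The usual Gaussian tail estimates give $\ln k=\Theta(\theta^2)$. Let $M=2^\lambda$ be sufficiently large in terms of $\epsilon$, and put
\[
L=\frac{\theta^2M}{160},\qquad W=\lfloor e^L\rfloor,\qquad \ell=\Big\lfloor\frac{\delta^3M}{3200}\Big\rfloor,\qquad d=\lfloor2\ell L\rfloor,\qquad T=\lceil(1-\delta)G(\theta)W\rceil .
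\]
Since $\ln k=O(L/M)$ and $L\ge\delta^2M/160$, we have
\begin{equation}\label{eq:params}
G(\theta)\ge e^{-L/4},\qquad \ell\le M=O(L),\qquad 5\ell\ln(1/\delta)\le L/4 .
\end{equation}

Let $V=\Z_{2M}^d$ and $\mathbf M=(M,\dots,M)\in V$. Map $V$ into the unit sphere of $\mathbb C^d=\mathbb R^{2d}$ by
\[
\varphi(x)=d^{-1/2}\big(e^{\pi\mathrm i x_1/M},\dots,e^{\pi\mathrm i x_d/M}\big),
\]
and put
\[
B=\big\{z\in V:\ \|\varphi(z)-\varphi(0)\|\le2\pi/\sqrt M\big\},\qquad D_x=x+\mathbf M+B .
\]
Translations of $V$ preserve distances between images, and $\varphi(x+\mathbf M)=-\varphi(x)$. Hence
\begin{equation}\label{eq:antipodal}
\|\varphi(x)+\varphi(y)\|\le2\pi/\sqrt M\qquad\text{for all }y\in D_x .
\end{equation}
In particular $x\notin D_x$.

\begin{claim}\label{clm:sets}
There are sets $\Omega_x\subseteq[W]$ of size $T$, for $x\in V$, such that $|\Omega_x\cap\Omega_y|\le\ell$ whenever $y\in D_x$.
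\end{claim}

\begin{proof}
Let $g_1,\dots,g_W$ be independent standard Gaussian vectors in $\mathbb R^{2d}$, and let $\Omega'_x=\{a:\ip{g_a}{\varphi(x)}>\theta\}$. By Chernoff's bound, $|\Omega'_x|<T$ has probability at most $\exp(-\delta^2G(\theta)W/2)$. By \eqref{eq:params}, $G(\theta)W\ge e^{3L/4}/2$, whereas $\ln|V|=O(L^3)$. So with probability greater than $1/2$, all the sets $\Omega'_x$ have at least $T$ elements.

A standard Gaussian vector $g\in\mathbb R^{2d}$ satisfies $\Pr[\|g\|>\sqrt{2d}+s]\le e^{-s^2/2}$. Take $s=2\sqrt{\ell L}$, and note that $\sqrt{2d}\le s$. There are at most $e^{\ell L}$ sets $I\subseteq[W]$ of size $\ell$. So with probability at least $1-e^{-\ell L}>1/2$, all of them satisfy
\[
\Big\|\sum_{a\in I}g_a\Big\|\le4\ell\sqrt L .
\]

Fix an outcome in which both events hold. If $y\in D_x$ and $\Omega'_x\cap\Omega'_y$ contained a set $I$ of size $\ell$, then \eqref{eq:antipodal} would give
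\[
2\theta\ell<\Big\langle\sum_{a\in I}g_a,\ \varphi(x)+\varphi(y)\Big\rangle\le\frac{8\pi}{\sqrt{160}}\,\theta\ell<2\theta\ell ,
\]
which is impossible. Let $\Omega_x$ be any $T$-element subset of $\Omega'_x$.
\end{proof}

Let $H$ be the threshold network of this family with $\tau=\lfloor(1-\delta)T\rfloor$. As $T$ is large, $\tau\ge(1-\delta)^2T$. Claim \ref{clm:code} therefore gives
\[
\beta(H),\ \psi(H)\le W/\tau\le k .
\]
Also $1-\tau/T\ge\delta$, so by \eqref{eq:sigma} and \eqref{eq:params},
\begin{equation}\label{eq:sigmalarge}
\sigma\ge\frac T{2\ell}\,\delta^{5\ell}\ge40\,e^{L/3}.
\end{equation}

\begin{claim}\label{clm:torus}
We have $\beta^*(H)\ge\min\big\{e^{L/3},\ e^{d/(2M)}/16\big\}$.
\end{claim}

\begin{proof}
Suppose that $\beta^*\le e^{L/3}$. Since $\rho(D_x\mid N_x)\le\beta^*$, Lemma \ref{lem:key} and \eqref{eq:sigmalarge} give $\rho(x\mid D_x)\ge1/4$ for every $x$. Define $F$ as in Lemma \ref{lem:halve}. As $D_{x+\mathbf M}=x+B$, we get
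\begin{equation}\label{eq:F}
F(\mathbf M)\ge1/4 .
\end{equation}
In particular $\beta^*>0$.

Let $w_1,\dots,w_M$ be independent uniform vectors in $\{-1,1\}^d$. For $0\le j\le\lambda$, put
\[
Z_j=2^{\lambda-j}(w_1+\dots+w_{2^j}) \pmod{2M},\qquad \Delta_j=\frac{\E F(Z_j)}{4\beta^*}.
\]
For $j<\lambda$, apply Lemma \ref{lem:halve} to $w=2^{\lambda-j-1}(w_1+\dots+w_{2^j})$. Here $2w=Z_j$, and $w+w'$ has the distribution of $Z_{j+1}$. So $\Delta_j\le\sqrt{\Delta_{j+1}}$, and hence $\Delta_0\le\Delta_\lambda^{1/M}$.

It remains to estimate $\Delta_\lambda$. Let $S_1,\dots,S_d$ be the integer coordinates of $w_1+\dots+w_M$. Then
\[
\|\varphi(Z_\lambda)-\varphi(0)\|^2\le\frac{\pi^2}{dM^2}\sum_{l=1}^dS_l^2 ,
\]
so $Z_\lambda\in B$ whenever $\sum_lS_l^2\le4Md$. If $g$ is an independent standard Gaussian, then
\[
\E\,e^{S_l^2/(4M)}=\E\,e^{gS_l/\sqrt{2M}}\le\E\,e^{g^2/4}=\sqrt2 .
\]
The $S_l$ are independent, so Markov's inequality gives $\Pr[Z_\lambda\notin B]\le2^{d/2}e^{-d}\le e^{-d/2}$. Since $F$ vanishes on $B$ and is at most $\beta^*$ everywhere, $\Delta_\lambda\le e^{-d/2}$.

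Finally, $Z_0=\mathbf M$ always. Thus $F(\mathbf M)=4\beta^*\Delta_0\le4\beta^*e^{-d/(2M)}$, and the claim follows from \eqref{eq:F}.
\end{proof}

We have $\ell=\Theta(M)$, $L=\Theta(M\ln k)$ and $d=\Theta(ML)$. Therefore
\[
\ln\beta^*(H)=\Omega(M\ln k),\qquad \ln|V|=d\ln(2M)=O(M^2\ln M\cdot\ln k).
\]
If $n=k^u$ and $u$ is sufficiently large, we can choose a power of two $M=\Theta(\sqrt{u/\log u})$ for which $|V|\le n$. This proves Theorem \ref{thm:bounded}. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

We may assume that there is at least one receiver. Let $k=\psi(H)$, and let $Y$ be a random set that serves each receiver with probability at least $1/k$. A uniformly random singleton shows that $k\le n$. Put $s=(2n)^{1/h}$.

For $i\in V$ and $U\subseteq V$, let $\mathcal E(i,U)$ be the event that $i\in Y$ and $Y\cap U=\emptyset$. Call $(i,U)$ a \emph{fingerprint} if $|U|\le s\ln k$ and $\Pr[\mathcal E(i,U)]\ge1/k$. For a fingerprint, put
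\[
C(i,U)=\big\{j\in V:\ \Pr[j\in Y\mid\mathcal E(i,U)]\le1/s\big\}.
\]
There are at most $(n+1)^{1+s\ln k}$ fingerprints.

\begin{claim}\label{clm:finger}
For every receiver $(i,J)$ there is a fingerprint $(i,U)$ with $V\setminus(J\cup\{i\})\subseteq C(i,U)$.
\end{claim}

\begin{proof}
Start with $U=\emptyset$. As long as some $j\notin J\cup\{i\}$ satisfies $\Pr[j\in Y\mid\mathcal E(i,U)]>1/s$, add it to $U$. Each step multiplies $\Pr[\mathcal E(i,U)]$ by at most $e^{-1/s}$. This probability never drops below $1/k$, because the event holds whenever $Y$ serves $(i,J)$. So the process stops after at most $s\ln k$ steps.
\end{proof}

Let $Z$ be the intersection of $h$ independent copies of $Y$, and fix a fingerprint $(i,U)$. With probability at least $k^{-h}$, all the copies satisfy $\mathcal E(i,U)$. Conditioned on this, $i\in Z$, and $Z$ meets $C(i,U)$ with probability at most $ns^{-h}=1/2$. Thus, with probability at least $k^{-h}/2$, the set $Z$ contains $i$ and avoids $C(i,U)$.

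By the union bound, there is a list of
\[
O\big(k^h(1+s\ln k)\log n\big)=O\big(k^hn^{1/h}\log^2n\big)
\]
sets that contains such a set for every fingerprint. By Claim \ref{clm:finger}, every receiver is served by a set in the list. Sending the parities of these sets proves the first assertion. For the second, take $h=\lceil\sqrt u\rceil$ and note that $\log^2n=u^2\log^2k\le k^{O(\sqrt u)}$. \qed

\section{Conclusions and open problems}\label{sec:conclusion}

\begin{itemize}
\item The largest value of $\beta_1/\beta$ over networks on $n$ blocks lies between $n^{1/3-o(1)}$ and $n$. We do not know whether it is $n^{1-o(1)}$. Fractional hyperclique covers cannot show this: Theorem \ref{thm:upper} with $h=2$, together with $\beta_1\le n$, gives $\beta_1/\psi=O(n^{3/4}\log n)$.

\item For networks with $\psi\le k$, where $k>2$ is fixed, we have determined the largest value of $\log\beta_1$ up to a factor $O(\sqrt{\log\log n})$. It remains open whether $\beta_1$ can be polynomial in $n$ when only $\beta$ is bounded. By Theorem \ref{thm:upper}, such an example would need a different kind of code for long blocks.

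\item Sampling $O(\psi\log(m+1))$ independent copies of $Y$ serves all $m$ receivers, so $\beta_1=O(\psi\log(m+1))$. A superlogarithmic ratio $\beta_1/\psi$ therefore requires superpolynomially many receivers. Our results give no new gap for Index Coding, where $m=n$, and it would be interesting to know whether $\beta_1/\beta$ can be superlogarithmic there.

\item The networks of Theorem \ref{thm:poly} are explicit, while those of Theorem \ref{thm:bounded} depend on the random choice in Claim \ref{clm:sets}. An explicit family of sets with the same parameters would remove this dependence.
\end{itemize}

\end{document}
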